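\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\begin{document}

\title{Exact crossover scaling in a bimolecular reaction-diffusion
model with catalyst deactivation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Poisoning of a catalyst can stop a reaction before the reactant is used up.
Mattos and Aar\~ao Reis studied this transition for particles that diffuse on
a line and annihilate in pairs on catalytic sites. At a small distance
$\epsilon$ from it, they predicted successive decays of the concentration as
$t^{-1/4}$, $\ln t/t$ and $t^{-1/2}$, the last one setting in at
$t\sim\epsilon^{-2}$. We determine the decay rigorously and uniformly in
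$\epsilon$. The $t^{-1/4}$ law persists up to $t\sim\epsilon^{-4}$, with an
amplitude given by a universal scaling function. It is followed by a stretched
exponential, whose coefficient we obtain exactly, and there is no $\ln t/t$
regime. This stage ends at an explicit multiple of
$\epsilon^{-4}\ln^3(1/\epsilon)$. For $t\ge\epsilon^{-4-\delta}$ the
concentration is asymptotic to that of instantaneous annihilation, including
the amplitude.
\end{abstract}

\maketitle

\section{Introduction}

Diffusion-limited reactions in one dimension are governed by fluctuations, and
each elementary scheme has its own decay law. The concentration falls as
$t^{-1/2}$ in single-species annihilation \cite{torney,lushnikov}, as
$t^{-1/4}$ in balanced two-species annihilation \cite{tw,bl}, and as a
stretched exponential in trapping by static sites \cite{bv,dv}. When
single-species annihilation is confined to sparse catalytic sites, Oshanin and
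Blumen \cite{ob} predicted a stage $\ln t/t$ before the $t^{-1/2}$ law.

Real catalysts lose activity as they work. Mattos and Aar\~ao Reis \cite{mr}
modeled this by letting each reaction poison its site with some probability,
for both unimolecular and bimolecular reactions. They found a transition
between a phase where the reactant is exhausted and a phase where the catalyst
is. From scaling arguments and simulations they obtained the critical decay
$t^{-1/4}$. For the bimolecular reaction with a small excess $\epsilon$ of
catalyst, they proposed that it gives way to the Oshanin--Blumen law, and then
to $t^{-1/2}$ for $t\gg\epsilon^{-2}$.

The unimolecular problem with independent walkers has since been studied
rigorously as the particle-hole or parking model
\cite{crs,dgjls,prs,jjls,dls}. The strongest results are those of Bou-Rabee
and Panagiotis \cite{bp1,bp2}. In one dimension they prove that the critical
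concentration has order $t^{-1/4}$ and that its rescaled time integral
converges. Off criticality they prove stretched exponential bounds with
unmatched constants, and find the order $\epsilon^{-3}$ for the total
occupation time. These works use two properties of parking: the dynamics is
monotone in the initial state, and no particle can sit on an active site. Both
fail for the bimolecular reaction. An added particle may remove another one,
and a lone particle crosses the catalyst freely. We know of no rigorous result
on the kinetics of this reaction with poisoning.

Here we obtain the decay law of the bimolecular model, with excluded volume,
on the critical surface and throughout the decaying phase. The two limiting
power laws of Ref.~\cite{mr} are confirmed and their amplitudes are found. The
crossover between them differs from the proposed one in both its time scale
and its form. The main tool is a bound on the time that reactants can spend on
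a site without poisoning it, which needs no monotonicity.

In Sec.~\ref{model} we define the model and state the result.
Section~\ref{tools} contains the estimates common to all regimes. The limiting
laws are proved in Sec.~\ref{long} and the crossover in Sec.~\ref{cross}.
Section~\ref{disc} compares them with the earlier predictions.

\section{Pair annihilation with catalyst poisoning}
\label{model}

Initially each site of $\mathbb Z$ holds a reactant A with probability
$\theta_0$ and is an active catalytic site C with probability $\sigma_0$, all
independently. Each reactant attempts a step to each neighbor at rate $1$. A
step to an unoccupied site is accepted, and a step to an occupied inactive
site is rejected. A step to an occupied active site gives
\begin{equation}
\mathrm{A+A+C}\to \mathrm C\quad\text{or}\quad \mathrm{A+A+C}\to0 ,
\end{equation}
with probabilities $1-q$ and $q$. In the units of Ref.~\cite{mr}, our $t$
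should be replaced by $Dt/2$.

Let $\eta_t(x)\in\{0,1\}$ be the occupation of site $x$. The concentration
$\theta(t)=\E\eta_t(0)$ is nonincreasing. We draw the poisoning events in
advance, and call $K_t(x)$ the number of reactions that $x$ can still
catalyze. Thus $K_0$ is geometric with mean $1/q$ on catalytic sites and zero
elsewhere. Reactions conserve the charge $Z_t=\eta_t-2K_t$. Initially it has
mean $-\epsilon$ and variance $v$ per site, where
\begin{align}
\epsilon&=2\sigma_0/q-\theta_0,\\
v&=\theta_0(1-\theta_0)+4\sigma_0(2-q-\sigma_0)/q^2 .
\end{align}
The critical surface is $\epsilon=0$. We assume $\epsilon\ge0$ and define
\begin{equation}
\xi=\lceil\epsilon^{-2}\rceil,\quad z=\frac{\epsilon t^{1/4}}{\sqrt v},\quad
X=\frac32\left(\frac{\pi^2\epsilon^4t}{2v^2}\right)^{1/3}.
\end{equation}

Let $W$ be a two-sided standard Brownian motion, and $B$ an independent
Brownian motion with variance $2s$ at time $s$. Put
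\begin{align}
G(z)&=\E_W\sup_{\tau\le1}E_B\Big[\int_0^{B_\tau}W(y)\,dy-z\tau\Big],\\
F(z)&=\tfrac34G(z)+\tfrac14zG'(z),
\end{align}
where $\tau$ runs over stopping times of $B$ for fixed $W$. We will see that
$G$ is differentiable and that $F>0$.

\begin{theorem}
Let $t\to\infty$. The parameters $(\theta_0,\sigma_0,q)$ may vary with $t$ in
a compact subset of $(0,1)\times(0,1]^2$, subject to $\epsilon\ge0$.

(a) If $z\to z_0<\infty$, then
\begin{equation}
\theta(t)=[1+o(1)]\,\sqrt v\,F(z_0)\,t^{-1/4}.
\label{resa}
\end{equation}

(b) If $\epsilon\ge t^{-1/4+\delta}$ for a fixed $\delta>0$, then
\begin{equation}
\theta(t)=[1+o(1)]\,(8\pi t)^{-1/2}.
\label{resb}
\end{equation}

(c) If $X\to\infty$ and $X\le\ln(1/\epsilon)$, then
\begin{equation}
\theta(t)=\epsilon\,e^{-[1+o(1)]X}.
\label{resc}
\end{equation}

(d) In all cases,
\begin{equation}
\theta(t)=t^{o(1)}\left[t^{-1/4}e^{-X}+t^{-1/2}\right].
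\label{resd}
\end{equation}
\end{theorem}

The two terms of Eq.~(\ref{resd}) exchange roles when $X$ reaches
$\ln(1/\epsilon)$, that is, at
\begin{equation}
t_c=\frac{16v^2}{27\pi^2}\,\epsilon^{-4}\ln^3(1/\epsilon).
\label{tc}
\end{equation}

\section{Occupation times and poisoned intervals}
\label{tools}

\subsection{Construction and standard estimates}

We use the stirring construction of the exclusion process \cite{liggett}. One
marker starts at each site, and each bond exchanges its two markers at rate
$1$. A marker is thus a random walk generated by the lattice Laplacian
$\Delta$, with kernel $p_t$. Reactants ride on markers until they react. Each
oriented bond $x\to y$ also has an independent reaction clock of rate $1$. If
it rings while both sites are occupied and $K(y)>0$, both reactants are
removed and $K(y)$ drops by one. This moves one unit of charge from $x$ to
$y$.

Write $\nabla\phi(x)=\phi(x+1)-\phi(x)$ and
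$\langle f,\phi\rangle=\sum_xf(x)\phi(x)$. Define $S$ by $S_0=0$ and
$S_x-S_{x-1}=Z_0(x)$. The occupation time of $x$ is
$u_t(x)=\int_0^t\eta_s(x)\,ds$. Let $J_t(x)$ be the net charge carried from
$x$ to $x+1$ by time $t$, minus $u_t(x)-u_t(x+1)$. Then
\begin{equation}
Z_t(x)=Z_0(x)+\Delta u_t(x)+J_t(x-1)-J_t(x).
\label{cons}
\end{equation}
The exchange part of $J_t(x)$ is a martingale with predictable variance at
most $u_t(x)+u_t(x+1)$, and different bonds give orthogonal martingales. The
reaction part has total variation at most $K_0(x)+K_0(x+1)$.

Let $T$ be a large parameter and $\Lambda=\lceil\ln^2T\rceil$. All times are
$O(T)$. An event holds with overwhelming probability (w.o.p.) if it fails with
probability $O(T^{-k})$ for every $k$. As in Ref.~\cite{eky}, we write
$f\prec g$, or $f=O_\prec(g)$, if for each $\delta>0$ we have
$|f|\le T^\delta g$ w.o.p. Such bounds hold simultaneously for polynomially
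many sites, intervals and times, so they also apply to random choices among
these. Real times are covered by a grid of mesh $T^{-10}$. Distances beyond
$T^2$ contribute negligibly to all random walk averages and are omitted.
Constants $c,C$ are uniform in the parameters. We need four standard facts.

(P1) In any time interval of length $h\ge1$, a marker w.o.p.\ moves at most
$\Lambda\sqrt h$, and spends a time $\prec\sqrt h$ on any site. Two markers
spend a total time $\prec1$ together on any given bond.

(P2) $K_0(x)\prec1$ and $S_y-S_x+\epsilon(y-x)\prec|y-x|^{1/2}$.

(P3) A martingale with bounded jumps and predictable variance $Q\le T^C$ is
$O_\prec(1+\sqrt Q)$. Indeed, for jumps at most $1$, Freedman's inequality
\cite{freedman} bounds the probability of reaching $\pm y$ while $Q\le b$ by
$2e^{-y^2/2(b+y)}$. Apply it to dyadic $b$.

(P4) Say that two markers \emph{meet at} $a$ if they occupy $a$ and $a+1$ when
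the reaction clock $a+1\to a$ rings. If both start within distance $\rho$ of
$a$, with $\Lambda\le\rho\le T$, they meet at $a$ within time $\rho^2$ with
probability at least $c/\ln T$.

To see (P4), let $x<y$ be their positions. The point $(x,y-1)$ makes the steps
of a planar simple random walk folded along the diagonal, at rate $2$ or $4$.
By the local limit theorem, the mean number of visits to $(a,a)$ in $\rho^2$
steps is at least $c$, and is at most $C\ln\rho$ if the walk starts there. So
$(a,a)$ is hit with probability at least $c/\ln\rho$. Given the path, these
steps take mean time at most $\rho^2/2$. On arrival the clock rings before the
next step with probability $1/3$. The same bound on visits and the Markov
property give the last part of (P1).

\subsection{Occupation of active sites}

An active site does not absorb single reactants. However, when $n$ reactants
are nearby, its occupation time grows at most as $\sqrt n$.

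\begin{lemma}
\label{absorb}
Let $s\ge0$ and $r\ge1$ be integers. Let $n$ be the number of reactants within
distance $\Lambda\sqrt r$ of $a$ at time $s$. On the event that $a$ is active
at time $s+r$,
\begin{equation}
u_{s+r}(a)-u_s(a)\prec\sqrt{rn}.
\end{equation}
\end{lemma}

\pf By (P1), only these $n$ reactants can visit $a$. The claim is trivial if
$n=0$ or $n\ge r$. Otherwise put $h=r/n$ and $s_k=s+kh$ for $0\le k<n$. Let
$n_k$ count those of the $n$ reactants that are still present, and within
$\Lambda\sqrt h$ of $a$, at time $s_k$. By (P1) the left side is
$\prec\sqrt h\sum_kn_k$. It suffices to show that $\sum_kn_k\prec n$.

Group the $n_k$ reactants into $\lfloor n_k/2\rfloor$ pairs. Let $V_k\le n$
count the pairs whose markers meet at $a$ in the window
$[s_k,s_k+\Lambda^2h]$. By (P4), its mean given the history up to $s_k$ is
\[
\bar V_k\ge c\lfloor n_k/2\rfloor/\ln T .
\]
Restrict $k$ to one residue class modulo $\Lambda^2$, so that the windows do
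not overlap. If $a$ is active throughout a window, each pair counted in it
loses at least one member during it. At most one window extends beyond $s+r$.
Hence $\sum V_k\le2n$ on our event.

For $0\le y\le1$ we have $e^{-y}\le1-y/2$. Therefore
$\exp[\sum(\bar V_k/2-V_k)/n]$ is a supermartingale, and Markov's inequality
gives $\sum\bar V_k\le2\sum V_k+2\Lambda n$ w.o.p. Summing over the
$\Lambda^2$ classes, we get
$\sum_kn_k\le n+2\sum_k\lfloor n_k/2\rfloor\prec n$. \epf

Let $Y$ be an auxiliary walk generated by $\Delta$, with expectation $E_x$
when started at $x$. Define
\begin{equation}
U_t(x)=\sup_{\tau\le t}E_x\int_0^\tau Z_0(Y_s)\,ds ,
\label{U}
\end{equation}
where $\tau$ is a stopping time of $Y$. This is the stopping representation of
the divisible sandpile \cite{bps}. If $\nabla\Phi=S$, then $\Delta\Phi=Z_0$,
and the expectation in Eq.~(\ref{U}) equals $E_x\Phi(Y_\tau)-\Phi(x)$.

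Centering $Z_0$ can only increase $U$. For centered charges, subtract a linear
function so that $\Phi(x)=\nabla\Phi(x)=0$. By Doob's inequality,
$\max_{|y-x|\le r}|\Phi(y)|$ then has $L^p$ norm at most $C_pr^{3/2}$. Taking
$r$ to be the range of $Y$ gives
\begin{equation}
\|U_t(x)\|_p\le C_pt^{3/4}\qquad(t\ge1,\ p<\infty).
\label{Umom}
\end{equation}

The next proof adapts the comparison made for parking in Ref.~\cite{bp1}.
There the occupation time of an active site is zero. Here Lemma~\ref{absorb}
replaces that property.

\begin{lemma}
\label{compare}
For $t\ge1$,
\begin{align}
&u_t(x)-U_t(x)\prec t^{5/8},\qquad u_t(x)\prec t^{3/4},\label{uU}\\
&u_t(a)\prec t^{5/8}\quad\text{if $a$ is active at time $t$.}\label{uact}
\end{align}
At time $t$, the number of reactants within $\Lambda\sqrt t$ of any site is
$\prec t^{1/4}$.
\end{lemma}

\pf Put $g_t=\int_0^tp_s\,ds$ and
\[
w_t(x)=\sum_y\int_0^t\nabla g_{t-s}(y-x)\,dJ_s(y).
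\]
Then $(\partial_t-\Delta)w_t(x)=J_t(x-1)-J_t(x)$. Since
$\Delta g_t=p_t-\delta_0$, the quantity $|\nabla g_t(y)|$ is a tail
probability of $Y_t$. It is at most $1$, and is negligible for
$|y|>\Lambda\sqrt t$. By (P2) and (P3),
\begin{equation}
w_s(x)\prec t^{1/2}+t^{1/4}(\max u_t)^{1/2}\qquad(s\le t).
\label{w}
\end{equation}

By Eq.~(\ref{cons}), $\tilde u=u-w$ solves
$(\partial_t-\Delta)\tilde u=Z_0+2K_t$. Fix a realization of the particle
system. For every stopping time $\tau\le t$ of $Y$,
\[
\tilde u_t(x)=E_x\Big[\int_0^\tau(Z_0+2K_{t-s})(Y_s)\,ds
+\tilde u_{t-\tau}(Y_\tau)\Big].
\]
Since $K,u\ge0$, this gives $\tilde u_t\ge U_t-\max|w|$. For an upper bound,
stop at the first $s$ with $K_{t-s}(Y_s)>0$, or at $t$ if there is none. The
term containing $K$ then vanishes. Hence
\begin{equation}
|u_t(x)-U_t(x)|\le2\max|w|+u^*_t ,
\label{maxp}
\end{equation}
where $u_t^*$ is the supremum of $u_s(a)$ over $s\le t$ and sites $a$ active
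at time $s$.

We use Eq.~(\ref{maxp}) twice. The trivial bound $u_t\le t$ gives
$w\prec t^{3/4}$, and Lemma~\ref{absorb} with $s=0$ gives
$u_t^*\prec t^{3/4}$. With Eq.~(\ref{Umom}) we get $u_t\prec t^{3/4}$. Now
suppose that $n$ reactants lie within $\Lambda\sqrt t$ of $x$ at time $t$.
They have stayed within $2\Lambda\sqrt t$ of $x$ since time $0$. Summing $u_t$
over that range gives $nt\prec t^{5/4}$, so $n\prec t^{1/4}$.

Lemma~\ref{absorb} on dyadic time intervals now gives $u_t^*\prec t^{5/8}$,
and Eq.~(\ref{w}) gives $w\prec t^{5/8}$. Insert both in Eq.~(\ref{maxp}).
\epf

Let $\phi$ have finite support, with $|\nabla\phi|\le C/h$ on $O(h)$ bonds and
$\nabla\phi=0$ elsewhere. Equations~(\ref{cons}) and (\ref{uU}), with (P2) and
(P3), give
\begin{equation}
\langle Z_t-Z_0,\phi\rangle=\langle u_t,\Delta\phi\rangle
+O_\prec(1+t^{3/8}h^{-1/2}).
\label{weak}
\end{equation}

\subsection{Intervals without active sites}

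We call an interval \emph{inactive} if it contains no active site. An inactive
interval stays so forever. Part (ii) of the next lemma is an approximate form
of the busy-interval property of parking \cite{dgjls,dls}.

\begin{lemma}
\label{gaps}
(i) If $\xi\le T$, the inactive intervals at time $t$ have length
$\prec\xi+\xi^{1/4}t^{3/8}$.

(ii) If $T=\xi^{2+o(1)}$, then w.o.p.\ consecutive active sites $a<b$ at time
$t$ satisfy $S_b-S_a\ge-\sqrt\xi$.
\end{lemma}

\pf Let $(a,b)$ be inactive and $h\le(b-a)/2$. Take
$\phi(y)=\min\{1,(y-a)/h,(b-y)/h\}$ on $[a,b]$ and zero outside. Then
$\langle Z_t,\phi\rangle\ge0$ and $\Delta\phi\le(\delta_a+\delta_b)/h$. By
Eq.~(\ref{weak}),
\[
-\langle Z_0,\phi\rangle\le\frac{u_t(a)+u_t(b)}h
+O_\prec(1+t^{3/8}h^{-1/2}).
\]
For (i), take $b-a=2h$. By (P2) the left side is
$\epsilon h+O_\prec(\sqrt h)$. Equation~(\ref{uU}) then gives
$\epsilon h\prec\sqrt h+t^{3/4}/h$, which is the claim.

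For (ii), take $h=\lceil\xi^{5/6}\rceil$. By Eq.~(\ref{uact}) the right side
is $\prec\xi^{5/12}$. By (P2),
$\langle Z_0,\phi\rangle=S_b-S_a+O_\prec(\xi^{5/12})$. If $b-a<2h$, then (P2)
alone gives $S_b-S_a\prec\xi^{5/12}$. \epf

Conversely, a sufficient excess of reactant poisons an interval, whatever
happens outside it.

\begin{lemma}
\label{poison}
For $0<\gamma\le1/10$ there is $\gamma'>0$ with the following property. Fix
$\delta>0$, and let $T^\delta\le L\le\sqrt T$ and $m\ge L^{-1/2}$. On the
event
\begin{equation}
|S_y-my|\le\gamma'mL\quad\text{for }0\le y\le L,
\label{tube}
\end{equation}
the interval $[\gamma L,(1-\gamma)L]$ is w.o.p.\ inactive at time
$s=L^2/100$.
\end{lemma}

\pf For $x$ in this interval, stop $Y$ at time $s$ or on leaving $(0,L)$,
whichever comes first. Then $E_x\tau\ge c_\gamma L^2$. The function with
gradient $S_y-my$ has Laplacian $Z_0-m$, and varies by at most $\gamma'mL^2$
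on $[0,L]$. Hence $U_s(x)\ge(c_\gamma-\gamma')mL^2$. Take
$\gamma'=c_\gamma/2$, so that $U_s(x)\ge cL^{3/2}$. If $x$ were active,
Lemma~\ref{compare} would give $U_s(x)\prec L^{5/4}$. \epf

\subsection{Escape from inactive intervals}

Fix a time $t$ and an integer $\ell$ with $\ell^2\le t$. For
$x\in\ell\mathbb Z$, let $n_s(x)$ count the reactants within distance $\ell$
of $x$ at time $s$. Let $a_x\le x-2\ell$ and $b_x\ge x+2\ell$ be the nearest
such sites that are active at time $t$. Put
\[
L_x=b_x-a_x,\qquad\lambda_x=2-2\cos(\pi/L_x).
\]
Let $\phi_x(y)=\sin[\pi(y-a_x)/L_x]$ on $[a_x,b_x]$ and zero outside. Then
\begin{equation}
n_s(x)\le(L_x/2\ell)\,\langle\eta_s,\phi_x\rangle .
\label{nphi}
\end{equation}
The active endpoints behave as perfect absorbers until only $O_\prec(1)$
reactants remain.

\begin{lemma}
\label{drain}
Suppose that $L_x\prec\ell$. Fix $\delta>0$, and let $\lambda_*$ be the least
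$\lambda_x$ with $|x|\le T^\delta\ell$. For $|x|\le T^\delta\ell/2$ and
$\ell^2\le s_0\le s\le t$,
\begin{align}
n_s(x)&\prec\ell^{1/2}e^{-\lambda_*s}+1,\label{drain1}\\
\langle\eta_s,\phi_x\rangle&\le
e^{-\lambda_x(s-s_0)}\langle\eta_{s_0},\phi_x\rangle\nonumber\\
&\quad+O_\prec(\ell^{1/4}e^{-\lambda_*s/2}+1).\label{drain2}
\end{align}
\end{lemma}

\pf For deterministic endpoints $a,b$ we have
$\Delta\phi\le-\lambda\phi+(\pi/L)(\delta_a+\delta_b)$. Reactions only
decrease $\langle\eta,\phi\rangle$. Therefore
\begin{multline*}
\langle\eta_s,\phi\rangle\le e^{-\lambda(s-s_0)}\langle\eta_{s_0},\phi\rangle\\
+\int_{s_0}^se^{-\lambda(s-r)}
\Big\{\frac\pi L[\eta_r(a)+\eta_r(b)]\,dr+dM_r\Big\},
\end{multline*}
where $M$ is the martingale of the exchanges.

Divide time into windows $[k\ell^2,(k+1)\ell^2]$, and note that
$\lambda\ell^2\le1$. Let $N_k$ count the reactants within $\Lambda\ell$ of
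$[a,b]$ at time $k\ell^2$. In window $k$, the predictable variance of $M$
grows by at most $CN_k$. If $a$ and $b$ are active at time $t$,
Lemma~\ref{absorb} bounds their occupation times in that window by
$O_\prec(\ell\sqrt{N_k})$. So the integral is
\begin{equation}
\prec1+\sum_{1\le k\le s/\ell^2}e^{-\lambda(s-k\ell^2)}\sqrt{N_k}.
\label{err}
\end{equation}
This holds for all such $a,b$ at once, hence for $a_x,b_x$.

Suppose that $n_s(x)\prec\ell^{1/2}e^{-\lambda_*s}+\ell^\beta$ for all
$s\in[\ell^2,t]$ on some range of $x$. This is trivial for $\beta=1$. Shrink
the range by $T^{\delta/2}\ell$ at each end. Each $N_k$ is then at most a sum
of $O_\prec(1)$ counts that obey the bound. Since $\lambda_x\ge\lambda_*$ and
$1/(\lambda_x\ell^2)\prec1$, expression (\ref{err}) is
\[
\prec\ell^{1/4}e^{-\lambda_*s/2}+\ell^{\beta/2}.
\]
Take $s_0=\ell^2$, for which Lemma~\ref{compare} gives
$\langle\eta_{s_0},\phi_x\rangle\prec\ell^{1/2}$. Equation~(\ref{nphi}) and
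the inequality $\sqrt y\le y+1$ now give the supposed bound with $\beta/2$ in
place of $\beta$. Any fixed number of repetitions is allowed, which proves
both claims. \epf

\section{Long time scaling}
\label{long}

\subsection{The critical decay}

We prove Eq.~(\ref{resa}). By Eq.~(\ref{uU}),
\[
\int_0^t\theta(s)\,ds=\E U_t(0)+O(t^{5/8+o(1)}).
\]
Here $U_t(0)=\sup_\tau E_0\Phi(Y_\tau)$, with $\Phi(0)=0$ and $\nabla\Phi=S$.
By Donsker's theorem, $Y_{st}/\sqrt t$ converges in law to $B_s$, and
$v^{-1/2}t^{-3/4}\Phi(y\sqrt t)$ converges to $\int_0^yW-z_0y^2/2$.

The stopping values converge as well, as shown for $\epsilon=0$ in
Ref.~\cite{bp2}. To see it, round $\tau$ up to a multiple of $t/j$. This
changes the payoff by at most the maximum of $|S|$ on the range of $Y$, times
the largest displacement of $Y$ in time $t/j$. After rescaling, the mean of
this error vanishes when $t\to\infty$ and then $j\to\infty$. The same is true
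in the Brownian problem. For fixed $j$, the value results from $j$ steps of
the recursion $V\mapsto\max(\Phi,p_{t/j}*V)$, which passes to the limit. The
moment bounds leading to Eq.~(\ref{Umom}) give uniform integrability.

Since $E_BB_\tau^2=2E_B\tau$, we obtain for each $r>0$
\[
\frac1{\sqrt v\,t^{3/4}}\int_0^{rt}\theta(s)\,ds\to
H(r)=r^{3/4}G(r^{1/4}z_0).
\]
The left side is concave in $r$, so $H$ is concave. On the other hand $G$ is
convex, being a mean of suprema of affine functions. A corner of $G$ would
contradict the concavity of $H$, so $G$ is differentiable. Derivatives of
concave functions converge wherever the limit is differentiable. Hence
$t^{1/4}\theta(t)/\sqrt v\to H'(1)=F(z_0)$. Positivity of $F$ is shown in
Sec.~\ref{match}.

\subsection{The decaying phase}

To prove Eq.~(\ref{resb}) we perturb the method of even and odd intervals,
which solves instantaneous annihilation \cite{mba}. Let $f_t(n)$ be the
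probability that $[1,n]$ holds an odd number of reactants. Then $f_t(0)=0$ and
$f_t(1)=\theta(t)$.

The parity changes across a boundary bond $(x,x+1)$ at rate
$\eta(x)+\eta(x+1)$, up to an error of at most $2\eta(x)\eta(x+1)$. The same
sum counts how many of the two unit shifts of that boundary would change the
parity. Hence, for $n\ge1$,
\[
|\partial_tf_t(n)-2\Delta f_t(n)|\le4\theta_2(t),
\]
where $\theta_2(t)=\E[\eta_t(0)\eta_t(1)]$. The kernel of $2\Delta$ started at
$1$ and absorbed at $0$ is $k_r(n)=p_{2r}(n-1)-p_{2r}(n+1)$. Its total mass is
asymptotic to $(2\pi r)^{-1/2}$. Therefore
\begin{equation}
\Big|\theta(t)-\sum_{n\ge1}k_{t-t_0}(n)f_{t_0}(n)\Big|
\le C\int_{t_0}^t\frac{\theta_2(s)\,ds}{\sqrt{t-s}} .
\label{parity}
\end{equation}
We need a time $t_0\ll t$ after which $\theta_2$ is negligible, and at which
long intervals are equally likely to be even or odd.

\begin{lemma}
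\label{pairs}
Fix a small $\delta>0$. If $T$ is large and $\xi\le T^{1/2-\delta}$, then
$\int_T^\infty\theta_2(s)\,ds\le C_\delta T^{-\delta/9}$.
\end{lemma}

\pf Take $\ell=\lceil T^{1/2-\delta/8}\rceil$. By Lemma~\ref{gaps}(i), the
inactive intervals at time $2T$ are w.o.p.\ shorter than $\ell$. So
$L_x\le7\ell$, and Eq.~(\ref{drain1}) gives $n_s(x)\prec1$ for $T\le s\le2T$.

Put $s_k=T+k\ell^2\le2T$ and $\rho=\Lambda\ell+1$. Let $\mathcal B_k$ be the
event that at least two reactants and one active site lie within $\rho$ of the
origin at time $s_k$. By (P1) and the bound on $n_s$,
\[
\int_{s_k}^{s_k+\ell^2}\eta_s(0)\eta_s(1)\,ds\prec\mathbf 1_{\mathcal B_k}.
\]

On $\mathcal B_k$, choose two such reactants and such a site. With conditional
probability at least $c/\ln T$, their markers meet at that site within time
$4\rho^2$ and stay within $4\Lambda\rho$ of the origin. Some reaction then
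occurs in this space-time box: either the two react together, or one of them
reacted earlier, or the site was poisoned. Each instant belongs to
$O(\Lambda^2)$ boxes. The mean number of reactions per site after time $T$ is
at most $\theta(T)/2$. Thus
$\sum_k\PP(\mathcal B_k)\le T^{o(1)}\ell\,\theta(T)$, and
\begin{equation}
\int_T^{2T}\theta_2(s)\,ds\le T^{1/2-\delta/9}\theta(T)+T^{-1}.
\label{th2}
\end{equation}

Average Eq.~(\ref{parity}) over $t\in[3T/2,2T]$, with $t_0=T$. Together with
Eq.~(\ref{th2}), this gives
\[
\theta(2T)\le CT^{-1/2}+CT^{-\delta/9}\theta(T).
\]
With $\delta/2$ in place of $\delta$, the same holds at $T/2^j$ for each fixed
$j$. A bounded number of iterations gives $\theta(T)\le C_\delta T^{-1/2}$.
Insert this in Eq.~(\ref{th2}) and sum over $T,2T,4T,\dots$ \epf

The randomness of parity comes from the initial state. To use it, we must show
that changing that state has only a local effect. This needs an argument,
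because a difference between two copies of the system can multiply at each
reaction. Inactive intervals act as barriers against it.

\begin{lemma}
\label{local}
Run two copies of the model with the same clocks. Suppose that each initial
state has the law of Sec.~\ref{model}, and that they agree on $[0,\infty)$.
For $1\le t_0\le T$, the distance by which a disagreement enters $[0,\infty)$
up to time $t_0$ is $\prec\sqrt{t_0}+t_0/\xi$.
\end{lemma}

\pf Fix $\delta>0$. For $s=1,2,4,\dots$, put
$L=\lfloor\min(\sqrt s,\xi)\rfloor$. We show that the advance during $[s,2s]$
is $\prec T^\delta s/L$. The lemma follows by summation, since the advance
during $[0,1]$ is $\prec1$. A disagreement crosses a bond only when one of its
clocks rings, so it advances by $O_\prec(s)$. This settles the case
$L<T^\delta$.

Otherwise cut $[0,\infty)$ into blocks of length $L$, and take $m=L^{-1/2}$
and $\gamma=1/10$. Since $\epsilon\sqrt L\le C$, Donsker's theorem shows that
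each block satisfies the translate of Eq.~(\ref{tube}) with probability at
least $c$. The blocks are independent, so w.o.p.\ one of any $\Lambda$
consecutive blocks does. By Lemma~\ref{poison}, its middle part is inactive in
both copies from time $s$ on. Call that part a barrier.

Let $h=(L/10\Lambda)^2$. Suppose that at a time $s'\ge s$ the copies agree on
a barrier and to its right. By (P1), a marker found at the midpoint of the
barrier before $s'+h$ has stayed within $L/10$ of it since $s'$. It has
therefore taken part in no reaction since $s'$, in either copy. So the copies
agree at the midpoint until $s'+h$, and hence also to its right. The
disagreement thus passes at most one barrier in each time $h$, and advances by
at most $C\Lambda L(s/h+1)\prec s/L$. \epf

Under the hypothesis of (b), we may assume $\xi\le t^{1/2-\delta}$ with
$\delta$ small. Choose $t_0=\xi^2t^{\delta/2}$. Then $t_0\to\infty$,
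$t_0=o(t)$ and $\xi\le t_0^{1/2-\delta/4}$. Lemma~\ref{pairs} gives
$\int_{t_0}^\infty\theta_2\to0$. With $T=t$, the distance in
Lemma~\ref{local} is $\prec t^{1/2-\delta/2}$.

Let $n\ge n_0=t^{1/2-\delta/4}$. Build a second copy by resampling the initial
state on the middle third of $[1,n]$. Let $\chi=\pm1$ be the parity of the
number of reactants in $[1,n]$ at time $t_0$. Let $\zeta=\pm1$ be the initial
parity of the middle third, and use primes for the second copy. By
Lemma~\ref{local} and its mirror image, the copies w.o.p.\ agree on both
boundary bonds up to time $t_0$. In that case $\chi\zeta=\chi'\zeta'$. The
second copy is independent of $\zeta$, so
\[
|\E\chi|\le|\E\zeta|+o(1)=|1-2\theta_0|^{\lfloor n/3\rfloor}+o(1).
\]
Thus $f_{t_0}(n)\to1/2$, uniformly in $n\ge n_0$.

By the local limit theorem, the terms $n<n_0$ contribute $o(t^{-1/2})$ to the
sum in Eq.~(\ref{parity}). The sum is therefore asymptotic to
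$\frac12(2\pi t)^{-1/2}$. Keep $t_0$ fixed, and average Eq.~(\ref{parity})
over final times in $[(1-\gamma)t,t]$ and in $[t,(1+\gamma)t]$. The right side
averages to at most $C(\gamma t)^{-1/2}\int_{t_0}^\infty\theta_2=o(t^{-1/2})$.
Since $\theta(t)$ lies between the two averages of $\theta$, letting
$\gamma\to0$ proves Eq.~(\ref{resb}).

\section{Crossover scaling}
\label{cross}

We now prove Eq.~(\ref{resc}). Here $\epsilon\to0$, and we take
$T=t=\xi^{2+o(1)}$. Put $\mu=\epsilon/v$ and
\[
\kappa=-\ln\E e^{\mu Z_0(0)}=[1+o(1)]\,\epsilon^2/2v .
\]
As in the trapping problem \cite{bv,dv}, the decay results from a balance
between the cost of a long interval and the rate of escape from it:
\begin{equation}
\min_L\,[\kappa L+\pi^2t/L^2]=[1+o(1)]X .
\label{opt}
\end{equation}
The minimum is at $L=(2\pi^2t/\kappa)^{1/3}$, which is of order $X\xi$.

\subsection{Upper bound}

Take $\ell=\xi$ in Lemma~\ref{drain}. Its hypothesis holds by
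Lemma~\ref{gaps}(i). Expectations in this subsection are restricted to the
event on which the lemmas hold. Its complement contributes negligibly.

Let $\Omega$ be the oscillation of $S$ on $[-2\xi,2\xi]$. Apply
Lemma~\ref{gaps}(ii) to $a_0$ and the next active site, and to $b_0$ and the
previous one. Either these two pairs coincide, or their inner sites lie in
$[-2\xi,2\xi]$. In both cases
\[
(S_{-2\xi}-S_{a_0})+(S_{b_0}-S_{2\xi})\ge-2\sqrt\xi-2\Omega .
\]
Let $M_+$ be the supremum over $j\ge0$ of the martingale
$\exp[\mu(S_{2\xi+j}-S_{2\xi})+\kappa j]$, and let $M_-$ be its analog on the
left. Then
\[
e^{\kappa(L_0-4\xi)}\le M_+M_-\,e^{2\mu(\sqrt\xi+\Omega)} .
\]
The three factors are independent. We have $\PP(M_\pm\ge y)\le1/y$, and the
last factor has bounded moments because $\mu=O(\xi^{-1/2})$. Hence, for each
$0<\beta<1$,
\begin{equation}
\E e^{\beta\kappa L_0}\le C_\beta .
\label{gaptail}
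\end{equation}
Combining this with Eq.~(\ref{opt}), we get for every $\gamma>0$
\begin{equation}
\E e^{-\lambda_0t}\le C_\gamma e^{-(1-\gamma)X}.
\label{lap}
\end{equation}
A union bound gives $\E e^{-\lambda_*t}\le3T^\delta\,\E e^{-\lambda_0t}$.

Average Eq.~(\ref{drain2}) over $s_0\in[\xi^2,2\xi^2]$ and use
Eq.~(\ref{nphi}). The result is
\[
n_t(0)\le CVe^{-\lambda_0t}+O_\prec(\xi^{1/4}e^{-\lambda_*t/2}+1),
\]
where $V=L_0\,\xi^{-3}\sum_{y=a_0}^{b_0}u_{2\xi^2}(y)$. By Eqs.~(\ref{Umom})
and (\ref{uU}), $\|u_{2\xi^2}(y)\|_p\le C_p\xi^{3/2}$. By
Eq.~(\ref{gaptail}), $L_0/\xi$ has an exponential tail. Splitting the sum into
blocks of length $\xi$ and using H\"older's inequality, we get
$\|V\|_p\le C_p\sqrt\xi$ for all $p$.

Apply H\"older's inequality again, with $p$ large, to
$\E[Ve^{-\lambda_0t}]$. After division by $2\xi+1$, we find for all small
$\gamma,\delta>0$
\[
\theta(t)\le C\epsilon e^{-(1-\gamma)X}
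+T^{2\delta}\big[\epsilon^{3/2}e^{-(1-\gamma)X/2}+\epsilon^2\big].
\]
Since $e^{-X}\ge\epsilon$, the last two terms are at most
$CT^{2\delta}\epsilon^{\gamma/2}$ times the first. Taking $\delta$ small
compared with $\gamma$ proves the upper bound in Eq.~(\ref{resc}).

\subsection{Lower bound}

Fix $0<\gamma\le1/10$. Let $L$ be the minimizer in Eq.~(\ref{opt}), rounded to
an integer. Put $m=\gamma\epsilon$ and $s=L^2/100$. Then $m\sqrt L\to\infty$
and $s=o(t)$. Let $\QQ$ be the law obtained by exponentially tilting the
initial charges on $(0,L]$ to mean $m$. Its relative entropy with respect to
$\PP$ is
\[
\mathcal H=[1+o(1)](1+\gamma)^2\kappa L .
\]
The density $d\QQ/d\PP$ has second moment $e^{O(X)}=T^{O(1)}$. By the
Cauchy--Schwarz inequality, all our w.o.p.\ statements remain true under
$\QQ$.

By Kolmogorov's inequality, Eq.~(\ref{tube}) has $\QQ$-probability tending to
one. By Lemma~\ref{poison}, the same holds for the event that
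$I=[\gamma L,(1-\gamma)L]\cap\mathbb Z$ is inactive at time $s$.

Let $\phi$ be the sine arch that vanishes at the ends of $I$, with eigenvalue
$\lambda$. Then $\Delta\phi\ge-\lambda\phi$ and $\lambda s<1/6$. From
$\eta\ge Z$ and Eq.~(\ref{weak}),
\[
\langle\eta_s,\phi\rangle\ge\langle Z_0,\phi\rangle
-\lambda\langle u_s,\phi\rangle-O_\prec(L^{1/4}).
\]
In $\QQ$-probability, the first term is $[1+o(1)]m\langle1,\phi\rangle$. Every
site has mean charge at most $m$ under $\QQ$. So $U_s\le ms+U_s'$, where
$U'\ge0$ is built from the centered charges. The proof of Eq.~(\ref{Umom})
shows that $U_s'$ has mean $O(s^{3/4})=o(ms)$. With Eq.~(\ref{uU}), this gives
$\langle u_s,\phi\rangle\le[1+o(1)]ms\langle1,\phi\rangle$ in
$\QQ$-probability.

Let $\mathcal A$ be the event that $I$ is inactive at time $s$ and
$\langle\eta_s,\phi\rangle\ge m\langle1,\phi\rangle/2$. We have shown that
$\QQ(\mathcal A)\to1$. The entropy inequality gives
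\[
\PP(\mathcal A)\ge\exp[-(\mathcal H+\ln2)/\QQ(\mathcal A)].
\]
On $\mathcal A$, no later reaction involves a site where $\phi>0$. The
conditional mean of $\langle\eta,\phi\rangle$ therefore decays at rate at most
$\lambda$. Since $\E\langle\eta_t,\phi\rangle=\theta(t)\langle1,\phi\rangle$,
\[
\theta(t)\ge\tfrac12\gamma\epsilon\,\PP(\mathcal A)\,e^{-\lambda t}
\ge\epsilon\,e^{-[1+O(\gamma)+o(1)]X}.
\]
Letting $\gamma\to0$ completes the proof of Eq.~(\ref{resc}).

\subsection{Matching of the regimes}
\label{match}

For fixed $z>0$, Sec.~\ref{long} gave $\theta/\epsilon\to F(z)/z$, so $F(z)/z$
is nonincreasing. Let $z\to\infty$, with $\epsilon\to0$ fast enough that the
error in this limit is below $e^{-2X}$. Equation~(\ref{resc}) then yields
\begin{equation}
\ln F(z)=-[1+o(1)]\,\tfrac32(\pi^2/2)^{1/3}z^{4/3}.
\end{equation}
Hence $F(z)>0$ for all $z>0$. Since $G$ is nonincreasing, also
$F(0)=\frac34G(0)\ge F(z)>0$.

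It suffices to check Eq.~(\ref{resd}) along subsequences. Parts (a)--(c) cover
every case except $t>t_c$ with $\epsilon=t^{-1/4+o(1)}$. In that case we use
\[
\theta(t^{1+\delta})\le\theta(t)\le\theta(t_c).
\]
The right side is $\epsilon^{2+o(1)}$ by (c), and the left side is of order
$t^{-(1+\delta)/2}$ by (b). As $\delta>0$ is arbitrary,
$\theta(t)=t^{-1/2+o(1)}$. This proves the theorem.

\section{Discussion and conclusion}
\label{disc}

We have determined the decay of the bimolecular model on its critical surface
and in its decaying phase. On the critical surface,
$v=\theta_0(4/q-1-2\theta_0)$ and the amplitude of the $t^{-1/4}$ law is
$\frac34G(0)\sqrt v$. For small $q$ this reproduces the dependence on
$(\theta_0/q)^{1/2}$ observed in Ref.~\cite{mr}. Off the surface, the final
amplitude does not depend on any parameter of the catalyst.

The crossover proposed in Ref.~\cite{mr} does not hold as $\epsilon\to0$. At
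$t=\epsilon^{-3}$, for example, it predicts the $t^{-1/2}$ law, whereas
Eq.~(\ref{resa}) gives the critical law with its full amplitude. Between the
two power laws the concentration falls by a factor $\epsilon^{1+o(1)}$, while
the time grows only by a factor of order $\ln^3(1/\epsilon)$. A decay as
$\ln t/t$ would need a factor of about $1/\epsilon$ in time. The earlier
argument treats the surviving catalyst as uniformly scattered, with spacing of
order $1/\epsilon$. Lemma~\ref{poison} shows instead that inactive intervals
of length of order $\epsilon^{-2}$ are common.

The new time scale is consistent with the published data. Figure~7 of
Ref.~\cite{mr} includes $\sigma_0=0.1$, $\theta_0=0.8$ and $q=0.21$, for which
the final law was seen only for $t\gg10^6$. For these values, the inverse
square of the final catalyst coverage is about $4\times10^3$. Our scale
$v^2/\epsilon^4$, converted to the units $D=1$, is about $9\times10^5$.

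The proofs of (a) and (c) use three features of the reaction: Eq.~(\ref{cons}),
Lemma~\ref{absorb}, and the fact that reactants are removed only at or next to
active sites. They therefore apply to the unimolecular model of
Ref.~\cite{mr}, with $Z=\eta-K$ and with $\epsilon$ and $v$ defined from this
charge. Lemma~\ref{absorb} is trivial there, since active sites are never
occupied. In the range of Eq.~(\ref{resc}), the coefficient of $t^{1/3}$ in
that model is thus of order $\epsilon^{4/3}$, instead of the proposed
$\epsilon^{2/3}$.

Two questions remain open. We have no closed form for $F$, even at $z=0$.
Also, between $t_c$ and $\epsilon^{-4-\delta}$ we obtain the law $t^{-1/2}$
only up to a factor $t^{o(1)}$. We expect, but have not proved, that
Eq.~(\ref{resb}) already holds for $t\ge(1+\delta)t_c$.

\end{document}
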